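\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[a4paper]{geometry}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{sp}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On sets defining few ordinary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve of degree $d$ is ordinary for a planar point set if it contains exactly $N=d(d+3)/2$ of the points and is the only curve of degree $d$ through them.
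We show that for $d\ge3$, a set of $n$ points in $\RR^2$ has $\Omega(n^N)$ ordinary curves, unless almost all of it lies on one curve of degree $d$.
For sets that are not concentrated on a curve of degree less than a given $e\le d$, we find the sharp exponent and leading constant for the number of ordinary curves. This leads to the answer to a question of Huicochea.

Behind these results is a structure theorem of Green--Tao type that holds all the way up to positive density.
If a large set does not lie on a curve of degree $d\ge3$, then a positive proportion of the curves that it spans are ordinary, unless the set is close to a coset on a cubic.
The proofs project from points of the set, examine the ordinary lines of the image, and compare the outcome for different centres of projection.
\end{abstract}

\section{Introduction}

\subsection{Background}

A line is \emph{ordinary} for a finite set in $\RR^2$ if it passes through exactly two of its points.
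Green and Tao \cite{GT} proved that $n$ non-collinear points have at least $n/2$ ordinary lines when $n$ is large, and that a set with $O(n)$ ordinary lines is within a bounded number of points of a line or of a coset on a cubic curve.
Lin, Makhul, Nassajian Mojarrad, Schicho, Swanepoel and De Zeeuw \cite{LMNSSZ} carried this over to circles.
Their idea is to invert in a point of the set, describe the image using the theory of ordinary lines, and then compare the descriptions coming from different centres.
We apply this idea to algebraic curves of higher degree.

By a curve of degree $d$ we mean a non-zero ternary form of degree $d$, up to a scalar; it may be reducible.
Put $N=d(d+3)/2$.
A curve is \emph{spanned} by a set $P$ if it is the only curve of degree $d$ through some $N$ points of $P$.
It is \emph{ordinary} if in addition it contains no other point of $P$.
We write $\spn(P)$ and $\ord(P)$ for the numbers of spanned and ordinary curves.

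Ordinary curves were introduced by Wiseman and Wilson \cite{WW}, who proved a Sylvester--Gallai theorem for conics and conjectured one for every degree; see also \cite[Section 7.2]{BMP} and \cite{Cz}.
Cohen and De Zeeuw \cite{CZ} found a cubic through exactly nine points in any set of at least $250$ points not on a cubic.
Our subject is how many ordinary curves a large set must have, and which sets have few.

For conics, Boys, Valculescu and De Zeeuw \cite{BVZ} proved the sharp bound $\Omega(n^4)$ for sets that are not on a conic and have at most $(1-\eps)n$ collinear points.
For $d\ge3$ a new difficulty appears: by the Cayley--Bacharach theorem, $N$ points can lie on a pencil of curves even though they are in general position with respect to all lower degrees.
If one assumes that this never happens in $P$, then the theorem of Lin and Swanepoel \cite{LS} on ordinary hyperplanes applies to the Veronese image of $P$, and gives $\Omega(n^{N-1})$ ordinary curves.
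Without that assumption, the closest work is by Huicochea \cite{H2}, whose bounds count spanned curves that may have more than $N$ points.
For $P$ not on a curve of degree $d$, he found $\Omega(n^d)$ spanned curves with at most $(3d^2-3d+4)/2$ points.
If moreover no $s$ points of $P$ lie on two curves of degree $d$, for some fixed $s\ge N$, he found $\Omega(n^{N-2})$ spanned curves with at most $2s-N$ points.
He gave examples with $O(n^{N-1})$ such curves, and left open whether the exponent $N-2$ is the right one \cite[Theorems 1.7 and 1.8]{H2}.

\subsection{Results}

\emph{Throughout, $d\ge3$ is fixed, and $P$ is a set of $n$ points in $\RR^2$ that is not contained in a curve of degree $d$.}
For $2\le e\le d+1$, define
\[
m(e)=\begin{cases} de-\frac12(e-1)(e-2) & \text{if } e\ne3,\\ 3d-2 & \text{if } e=3.\end{cases}
\]
This function is strictly increasing, with $m(d+1)=N$, and $m(d)=N-1$ if $d\ge4$.

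\begin{theorem}[Ordinary curves]\label{thm:main}
\mbox{}
\begin{enumerate}
\item Let $2\le e\le d+1$ and $\eps>0$, and let $n$ be sufficiently large.
If no curve of degree less than $e$ contains more than $(1-\eps)n$ points of $P$, then $\ord(P)=\Omega_{d,\eps}(n^{m(e)})$.
The exponent is best possible.
\item Let $2\le e\le d$.
Among the sets $P$ with at most $n/3$ points on each curve of degree less than $e$, the minimum of $\ord(P)$ is
\[ (1+o(1))\,\frac{n^{m(e)}}{m(e)!}. \]
For $e=2$ and large $n$, the minimum is exactly $\binom{n-d(d-1)/2}{2d}$.
\end{enumerate}
\end{theorem}

The exponent in Huicochea's question turns out to be $N-1$ in all cases.

\begin{corollary}\label{cor:hui}
Fix $s\ge N$, and suppose that $n$ is large and no $s$ points of $P$ lie on two curves of degree $d$.
Then $P$ spans $\Omega(n^{N-1})$ curves with at most $2s-N$ points of $P$.
If $d\ge4$, these curves can be taken to be ordinary.
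\end{corollary}

We derive these results along with two structure theorems.
The first describes the sets for which $\ord(P)$ falls short of the trivial upper bound $\binom nN$ by a large factor.

\begin{theorem}[Weak structure theorem]\label{thm:weak}
For every $\eps>0$ there is a $c>0$ such that, if $n$ is sufficiently large and $\ord(P)<cn^N$, then all but $\eps n$ points of $P$ lie on a curve of degree $d$.
\end{theorem}

Conversely, a set with all but $\eps n$ points on a curve of degree $d$ spans at most $\eps n^N+1$ curves.
It is therefore natural to compare $\ord(P)$ with $\spn(P)$.
The second theorem says that the only obstruction to their having the same order is the group law on a cubic.
Cubic cosets are defined in Section~\ref{sec:groups}.

\begin{theorem}[Strong structure theorem]\label{thm:strong}
For every $\eps>0$ there is a $c>0$ such that, if $n$ is sufficiently large and $\ord(P)<c\spn(P)$, then $P$ differs in at most $\eps n$ points from a cubic coset.

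Conversely, if $P$ differs in $o(n)$ points from a cubic coset, then $\ord(P)=o(\spn(P))$.
In all cases, $\ord(P)=\Omega_d(\spn(P)/n)$ for large $n$.
\end{theorem}

The order of $\spn(P)$ is described by Huicochea's Beck-type theorem \cite{H1}, in terms of the largest number of points on a curve of each degree.
Away from cubic cosets, the same description now holds for $\ord(P)$.
Our constants come from a compactness argument and are not explicit, and we prove nothing about small sets or about $d\le2$.

In place of inversion we use the map given by the curves through $N-2$ points of $P$, as do \cite{WW,BVZ,CZ,H2}.
This map is not injective, and its image may have far too many ordinary lines for the structure theorem of Green and Tao to apply.
We show that it is nearly injective on $P$ for most centres, and that the \emph{local} triangular structure found by Green and Tao is already enough, once several centres are compared.

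Section~\ref{sec:systems} collects the algebraic geometry that we need, and Section~\ref{sec:groups} recalls the group law on cubics.
The examples in Section~\ref{sec:constr} give the upper bounds in Theorem~\ref{thm:main}.
We prove the structure theorems in Section~\ref{sec:proof}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:hui} in Section~\ref{sec:extremal}.

\section{Linear systems and projection}\label{sec:systems}

\subsection{Conventions}

Let $S_j$ be the space of complex ternary forms of degree $j$, so that $\dim S_d=N+1$.
Evaluation at $x\in\CC\PP^2$ is a linear functional $\hat x$ on $S_d$, defined up to a scalar.
When we speak of \emph{independent} points or of the \emph{span} of some points, we refer to these functionals.
A \emph{circuit} is a minimal dependent set.
Any $d+1$ distinct points are independent, as products of lines show.

We shall argue by contradiction, and so deal with a sequence of sets $P$ with $n\to\infty$.
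A quantity is \emph{bounded} if it is bounded independently of $n$, and \emph{almost all} means all but a proportion $o(1)$.
A subset $Q\subset P$ is \emph{diffuse} if, for each fixed $D$, every curve of degree $D$ contains $o(n)$ points of $Q$.

We use two Schwartz--Zippel estimates, both proved by induction on $j$.
In a product of $j$ irreducible curves of bounded degree, a proper subvariety of bounded degree contains $O(n^{j-1})$ points of $P^j$.
In $(\CC\PP^2)^j$, a proper subvariety of bounded degree contains $o(n^j)$ points of $Q^j$ if $Q$ is diffuse.
All the genericity conditions below are given by first-order formulas of bounded complexity.
By quantifier elimination they fail only on subvarieties of bounded degree, so these estimates apply.

\subsection{Sections of a curve}

Let $W$ be a reduced complex curve of degree $e$.
A \emph{subcurve} of $W$ is a non-empty union of its irreducible components.
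A \emph{section} of $W$ is the restriction to $W$ of a form in $S_d$.
The dimension $h(W)$ of the space of sections depends only on $e$, and equals
\[
h_e=de-\tfrac12(e-1)(e-2)+1 \quad\text{if } e\le d+1,\qquad h_e=N+1\quad\text{if } e\ge d+1 .
\]

Suppose that $e\le d$, and put $k_e=\dim S_{d-e}=N+1-h_e$.
A \emph{frame} is a set of $k_e$ points of $P\setminus W$ at which no non-zero form of degree $d-e$ vanishes simultaneously.
Let $\beta$ be the number of frames.
Since $P$ is not on a curve of degree $d$, we have $\beta\ge1$.

\begin{lemma}[Frames]\label{lem:frame}
Let $e\le d$.
\begin{enumerate}
\item If $A$ is a frame, then each section of $W$ extends uniquely to a form in $S_d$ vanishing on $A$.
Evaluating this extension at any $y\in P\setminus(W\cup A)$ is a non-zero functional on the sections.
\item Every spanned curve that does not contain $W$ contains a frame, and $\spn(P)=O(\beta n^{h_e-1})$.
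\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_W$ be the equation of $W$.
The forms in $f_WS_{d-e}$ take any prescribed values on $A$ exactly once, which gives the unique extension.
Choose a linear form $L$ vanishing at $y$ and nowhere on $A$, and $F\in S_d$ with $F(y)\ne0$.
There is a $G\in S_{d-e}$ with $L^eG=F$ on $A$, and then $F-L^eG$ vanishes on $A$ but not at $y$.

For (ii), let $X\subset P$ be a set of $N$ independent points.
If $X$ contains a frame, there are at most $\beta n^{h_e-1}$ choices for $X$.
Otherwise the curve through $X$ is $f_WG$, where $G\in S_{d-e}$ is determined by $k_e-1$ points of $X\setminus W$.
These points extend to a frame, so there are at most $k_e\beta$ such curves.
\end{proof}

Thus, given a frame $A$, we get an ordinary curve from each section whose zeros in $P\cap W$ are exactly $h_e-1$ independent points, provided that the functionals in (i) do not vanish on it.
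The points of $P\setminus W$ on this curve are precisely those of $A$, so different frames give different curves.

A \emph{pattern} $\nu$ assigns a non-negative integer to each component of $W$, and $\nu(W')$ denotes the sum over the components of a subcurve $W'$.
We call $\nu$ \emph{admissible} if $\nu(W')\le h(W')-1$ for all $W'$, with equality for $W'=W$.
An ordered tuple has pattern $\nu$ if it has $\nu(Z)$ entries on each component $Z$, in a fixed order.
The next lemma is the classical uniform position principle, for curves that may be reducible.

\begin{lemma}[Generic sections]\label{lem:uniform}
\mbox{}
\begin{enumerate}
\item A generic section $F$ meets $W$ transversally at smooth points.
Every circuit in $F\cap W$ has exactly $h(W')$ points, where $W'$ is the union of the components that it meets.
A subset of $F\cap W$ is independent if and only if it has at most $h(W')-1$ points on each subcurve $W'$.
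\item Let $\nu$ be admissible.
A generic tuple $X$ of pattern $\nu$ is independent, and the section $F_X$ through it is generic.
In particular, each non-zero functional vanishes on $F_X$ for only $O(n^{h(W)-2})$ tuples $X$ of points of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transversality is Bertini's theorem.
For each component $Z$, monodromy acts on $F\cap Z$ as the full symmetric group \cite[Chapter III, \S1]{ACGH}.
The Veronese images of the components are not lines, so by biduality their dual varieties are distinct hypersurfaces.
A small loop around the dual of $Z$ therefore transposes two points of $F\cap Z$ and fixes all other points of $F\cap W$.
Conjugating, we obtain every transposition within a component.
Hence whether a subset of $F\cap W$ is independent depends only on how many points it has on each component.

Let $C$ be a circuit, and $W'$ the union of the components meeting it.
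Any point of $(F\cap W')\setminus C$ can replace a point of $C$ on the same component to give another circuit.
So $C$ spans $F\cap W'$.
By Max Noether's theorem, the only sections of $W'$ vanishing on $F\cap W'$ are the multiples of $F$.
Thus this span has dimension $h(W')-1$, and $|C|=h(W')$.
The criterion for independence follows.

For (ii), note that $\nu(Z)\le h(Z)-1\le d\deg Z$.
So a generic section has zeros forming a tuple of pattern $\nu$, and by (i) this tuple determines the section up to a scalar.
The sections up to scalars and the tuples both form irreducible varieties of dimension $h(W)-1$, which gives the first statement.
The second follows from the Schwartz--Zippel estimate.
\end{proof}

\subsection{Projection from general points}

If $B$ consists of $N-2$ independent points, the curves of degree $d$ through $B$ form a net.
This net defines a rational map $\phi_B$ from the plane to a second projective plane, which sends $x$ to the class of $\hat x$ modulo the span of $B$.
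Lines in the second plane correspond to curves through $B$.
In the same way, $h(W)-3$ independent points of a curve $W$ define a rational map from $W$ to a plane.

\begin{definition}
A pencil of curves of degree $d$ is \emph{general} if it has exactly $d^2$ base points, any $N-1$ of them are independent, and for $1\le e<d$ no $\binom{e+2}{2}$ of them lie on a curve of degree $e$.
A set of at most $N-1$ points is \emph{general} if it consists of base points of a general pencil.
\end{definition}

\begin{lemma}[General centres]\label{lem:general}
\mbox{}
\begin{enumerate}
\item For each point $x$, the set $B\cup\{x\}$ is general for a generic tuple $B$ of $N-2$ points.
\item If $B$ is a general set of $N-2$ points, then its span contains no other point of $\CC\PP^2$, and every pencil of curves through $B$ has at most $d^2$ base points.
In particular, the fibres of $\phi_B$ have at most $d^2$ points.
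\item If $B\cup\{x\}$ is a general set of $N-1$ points, then $\phi_B$ is a local biholomorphism at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uniform} applied to a smooth curve of degree $d$, a generic pencil has $d^2$ base points, any $N-1$ of which are independent and so determine the pencil.
The pencils and the $(N-1)$-tuples of points both form irreducible varieties of dimension $2(N-1)$.
Hence every $(N-1)$-tuple of base points of a generic pencil avoids any given proper subvariety.
So a generic pencil is general, as is a generic $(N-1)$-tuple.
Since generality is projectively invariant, (i) follows.

A further point in the span of $B$ would be a base point of the general pencil, giving $N-1$ dependent base points.
Now suppose that a pencil through $B$ has a fixed curve $Z$ of degree $e$, where $1\le e<d$, and put $e'=d-e$.
Then $|B\cap Z|\le e(e+3)/2$.
The set $B\setminus Z$ lies on a pencil of degree $e'$, so it lies on a curve of degree $e'$ together with any further point.
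Generality gives $|B\setminus Z|\le e'(e'+3)/2-1$.
Adding, $|B|\le N-ee'-1\le N-d<N-2$, which is false.
B\'ezout's theorem now gives (ii).

Finally, two curves of a pencil with $d^2$ distinct base points cross transversally at each of them, which is (iii).
\end{proof}

\section{Groups on cubic curves}\label{sec:groups}

Let $W$ be a reduced cubic, possibly reducible, and let $G$ be the group of line bundles on $W$ that have degree zero on every component.
Choosing an origin on a component $Z$ identifies the smooth points of $W$ on $Z$ with $G$.
List the components as $Z_1,\dots,Z_{3d}$, with each $Z$ repeated $d\deg Z$ times and $Z_1=Z_2$.
The classical group law can then be stated as follows.
There is an $\omega\in G$ such that smooth points $x_i\in Z_i$ form the divisor of a section, counted with multiplicity, if and only if
\begin{equation}\label{eq:group}
x_1+\dots+x_{3d}=\omega .
\end{equation}
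By the Riemann--Roch theorem, any $3d-1$ of these points, again with multiplicity, determine the section up to a scalar.

\begin{definition}
A \emph{cubic coset} is a set of the form $\bigcup_i (H+g_i)$ on a reduced cubic, where $H$ is a finite subgroup of $G$, the coset $H+g_i$ is taken on $Z_i$ and depends only on the component $Z_i$, and $g_1+\dots+g_{3d}\in H+\omega$.
\end{definition}

Examples are the finite subgroups of smooth or acnodal cubics, and the B\"or\"oczky configurations on a conic and a line; see \cite[Section 2]{GT}.
To recognise cosets we use \cite[Proposition A.5]{GT}.

\begin{prop}[Green--Tao]\label{prop:A5}
There is an absolute constant $c_0>0$ with the following property.
Let $A_1,A_2,A_3$ be subsets of an abelian group, each of size within $K$ of $m$, where $K\le c_0m$.
If $a_1+a_2\in A_3$ for all but $Km$ pairs $(a_1,a_2)\in A_1\times A_2$, then the three sets each differ in $O(K)$ elements from cosets of one finite subgroup.
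\end{prop}

\section{Constructions}\label{sec:constr}

\subsection{A curve and a frame}\label{constr:curve}

Let $2\le e\le d$, and let $W$ be an irreducible curve of degree $e$ with infinitely many real points.
Take $n-k_e$ points on $W$, together with $k_e$ points off $W$ that form a frame.
For large $n$ this set is not on a curve of degree $d$, and it has $O(1)$ points on every curve of degree less than $e$.
An ordinary curve cannot contain $W$, so by Lemma~\ref{lem:frame} it contains the frame and $h_e-1$ points of $W$.
Hence
\[ \ord(P)\le\binom{n-k_e}{h_e-1}. \]
For $e=2$ we have equality, since any $2d$ points of the conic determine a section, and this section has no other zeros.

\subsection{A subgroup and a frame}\label{constr:group}

In Construction~\ref{constr:curve}, let $W$ be a smooth real cubic with an inflection point as origin, so that $\omega=0$.
Let the points on $W$ form a subgroup of order $n-k_3$, applying a projective transformation to make them all finite.
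If a section vanishes at $3d-1$ points of the subgroup, then by \eqref{eq:group} its last zero is also in the subgroup.
For an ordinary curve, that zero must repeat one of the others.
Counting the solutions of $2p+x_3+\dots+x_{3d}=0$ with distinct entries, we get
\[ \ord(P)\le \frac{n^{3d-2}}{(3d-2)!}. \]

\section{The structure theorems}\label{sec:proof}

\subsection{Three cases}

\begin{lemma}\label{lem:cases}
Every sequence of sets $P$ with $n\to\infty$ has a subsequence of one of the following types.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item All but $o(n)$ points of $P$ lie on a reduced curve $W$ of a fixed degree $e\le d$, each component of which contains $\Omega(n)$ points of $P$.
\item For every $\eta>0$, all but $\eta n$ points of $P$ lie on a curve of bounded degree.
Moreover, there is a reduced curve $W$ of a fixed degree $e>d$, each component of which contains $\Omega(n)$ points of $P$, and all of whose proper subcurves have degree at most $d$.
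\item $P$ has a diffuse subset $Q$ with $\Omega(n)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence on which, for every $D$, the largest proportion of $P$ on a curve of degree $D$ converges to a limit $a(D)$.
The function $a$ is non-decreasing; let $a_\infty$ be its supremum.
If $a(d)=1$, the least $e$ with $a(e)=1$ gives (A).

Suppose that $a(d)<a_\infty=1$.
Take optimal curves of a degree $D$ with $a(D)>a(d)$, and pass to a subsequence on which the degrees of their components and the proportions of $P$ on them converge.
The components with positive limiting proportion have total degree greater than $d$.
A minimal union of them of degree greater than $d$ gives (B).

If $a_\infty<1$, let $D_n\to\infty$ so slowly that the optimal curves of degrees $D_n$ and $2D_n$ both contain $(a_\infty+o(1))n$ points.
The points off the former form a diffuse set, which gives (C).
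\end{proof}

\subsection{Sets on curves}

We need the following theorem of Raz, Sharir and De Zeeuw \cite[Theorem 6.1]{RSZ}, which strengthens a result of Elekes and Szab\'o \cite{ES}.

\begin{theorem}\label{thm:rsz}
Let $C_1,C_2,C_3$ be irreducible complex plane curves of bounded degree, not necessarily distinct, and choose at most $n$ points on each.
Unless $C_1\cup C_2\cup C_3$ is a line or a cubic, there are $O(n^{11/6})$ collinear triples of distinct chosen points in $C_1\times C_2\times C_3$.
\end{theorem}

\begin{prop}\label{prop:curves}
In Case \textup{(B)} we have $\ord(P)=\Omega(n^N)$.
In Case \textup{(A)} with $e\ne3$ we have $\ord(P)=\Omega(\beta n^{h_e-1})$, and if $W$ is irreducible then $\ord(P)\ge(1-o(1))\beta n^{h_e-1}/(h_e-1)!$.
\end{prop}

\begin{proof}
Put $h=h(W)$.
In Case (A), fix a frame and let $W^+=W$.
In Case (B), fix a small $\eta>0$ and let $W^+\supset W$ be a reduced curve of bounded degree containing all but $\eta n$ points of $P$.
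In both cases $h(W^+)=h$.

We shall find an admissible pattern on $W^+$, supported on $W$ and independent of $\eta$, with the following property:
\begin{quote}
for almost all tuples $X$ of points of $P$ with this pattern, $F_X$ vanishes at no further point of $P\cap W^+$.
\end{quote}
This is enough.
Indeed, there are $\Omega(n^{h-1})$ such tuples, and $(1-o(1))n^{h-1}$ in Case (A) if $W$ is irreducible.
By Lemmas~\ref{lem:frame} and~\ref{lem:uniform}(ii), the points off $W^+$ and outside the frame spoil only $o(n^{h-1})$ tuples in Case (A).
In Case (B) they spoil $O(\eta n^{h-1})$, with a constant independent of $\eta$.
The remaining tuples give ordinary curves, each at most $(h-1)!$ times, and in Case (A) we sum over the frames.

If $e\le2$, take $d\deg Z$ points on each component $Z$.
These are all the zeros of $F_X$ on $W$, so there is nothing more to prove.

Now let $e\ge4$, and put $e_*=\min(e,d+1)\ge4$.
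Define
\[
\rho(0)=0,\qquad \rho(1)=d,\qquad \rho(j)=h_j-2\quad(2\le j<e_*),\qquad \rho(j)=h-1\quad(j\ge e_*).
\]
The increment $\rho(j)-\rho(j-1)$ is $d$ for $j=1$, $d-1$ for $j=2$, $d-j+2$ for $3\le j<e_*$, $d-e_*+3$ for $j=e_*$, and zero afterwards.
So $\rho$ is concave, and strictly increasing up to $e_*$.
Order the components of $W$, with degrees $e_1,e_2,\dots$, and give the $i$th one
\[ \rho(e_1+\dots+e_i)-\rho(e_1+\dots+e_{i-1}) \]
points.
This number is positive, as proper subcurves of $W$ have degree less than $e_*$.
By concavity, the resulting pattern $\nu$ satisfies $\nu(W')\le\rho(\deg W')$ for every subcurve $W'$ of $W^+$.
In particular, it is admissible.

Let $X$ be generic of pattern $\nu$, write $F=F_X$, and let $y\in(F\cap W^+)\setminus X$.
We claim that $X\cup\{y\}$ is a circuit.
The circuit that it contains has $h(W')$ points on some subcurve $W'$, by Lemma~\ref{lem:uniform}, and so $\nu(W')\ge h(W')-1$.
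Here $W'$ is not a line, since $F$ has only $d$ zeros on a line.
Nor can we have $2\le\deg W'<e_*$, by the definition of $\rho$.
Hence $h(W')=h$, which proves the claim.

The number of zeros of $F$ on $W$ outside $X$ is $de-(h-1)\ge\frac12(e_*-1)(e_*-2)\ge3$.
Choose such a zero $y'\ne y$, a point $p\in X$ on the same component as $y'$, and any other point $q\in X$.
Let $B=X\setminus\{p,q\}$.
Then $B$ together with any two of $p,q,y,y'$ is independent.
For the pair $y,y'$ this holds because $B\cup\{y,y'\}$ and $B\cup\{y,p\}$ have the same number of points on each component; for the other pairs it follows from the claim.

Thus $\phi_B$ sends $p,q,y,y'$ to four distinct points of the line $\ell$ that corresponds to $F$.
Since $F$ contains no component of $W^+$, no component is mapped into $\ell$.
So the components through $p$, $q$ and $y$ are mapped, with bounded fibres, to curves other than $\ell$ whose union meets $\ell$ in at least four points.
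This union has degree at least four.

For each $B$, and each triple of components whose images have this property, Theorem~\ref{thm:rsz} leaves $O(n^{11/6})$ choices for $p,q,y\in P$.
Therefore only $O(n^{h-3+11/6})$ generic tuples $X$ admit a point $y\in P$, as required.
\end{proof}

\subsection{Sets on cubics}

\begin{prop}\label{prop:cubic}
Suppose that Case \textup{(A)} holds with $e=3$.
\begin{enumerate}
\item $P$ spans $\Omega(\beta n^{3d-1})$ curves with at most $N+1$ points of $P$.
\item On a subsequence, either $\ord(P)=\Omega(\beta n^{3d-1})$, or $P$ differs in $o(n)$ points from a cubic coset on $W$.
\item If $P$ differs in $o(n)$ points from a cubic coset on $W$, then $\ord(P)=o(\beta n^{3d-1})$ and $\ord(P)=\Omega(\beta n^{3d-2})$.
If also $W$ is irreducible, then $\ord(P)\ge(1-o(1))\beta n^{3d-2}/(3d-2)!$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the notation of Section~\ref{sec:groups}, and let $A_i\subset G$ be the set of points of $P$ on $Z_i$ that are smooth on $W$.
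A tuple in $\prod_{j\ne i}A_j$ has an admissible pattern, and is completed by a unique $x_i$ satisfying \eqref{eq:group}.
Call it \emph{open} if $x_i\notin A_i$.
Given a frame, almost all tuples have distinct entries and give a curve with no further point of $P\setminus W$, by Lemma~\ref{lem:uniform}(ii).
Such a curve has at most $N+1$ points of $P$, which proves (i), and it is ordinary if the tuple is open.

For (ii), we may therefore assume that for every $i$ only $o(n^{3d-1})$ tuples are open.
The number of solutions of \eqref{eq:group} in $\prod_jA_j$ is then $(1-o(1))\prod_{j\ne i}|A_j|$ for every $i$, so the sizes $|A_i|$ agree up to $o(n)$.
Take distinct indices $1,j,l$, and fix typical values of the other coordinates, with sum $\sigma$.
Then $x_1+x_j\in\omega-\sigma-A_l$ for almost all $(x_1,x_j)\in A_1\times A_j$.
By Proposition~\ref{prop:A5}, the sets $A_1$ and $A_j$ are within $o(n)$ of cosets of one subgroup.
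Two finite cosets that share more than half of each are equal.
So the subgroup $H$ does not depend on $j$, and each $A_i$ is within $o(n)$ of a coset $H+g_i$ depending only on $Z_i$.
Some solution of \eqref{eq:group} lies in the product of these cosets, whence $\sum g_i\in H+\omega$.

For (iii), note that now only $o(n^{3d-1})$ tuples are open.
An ordinary curve contains no component of $W$, and so it contains a frame.
There are $o(\beta n^{3d-1})$ such curves with a further point off $W$, or through a point of $P$ that is singular on $W$.
Every other ordinary curve comes from a tuple that is open or is completed by one of its own entries.
There are $O(n^{3d-2})$ tuples of the latter kind, so $\ord(P)=o(\beta n^{3d-1})$.

For the lower bound, fix a frame and choose $(p,x_4,\dots,x_{3d})\in A_1\times A_4\times\dots\times A_{3d}$.
Put $x_3=\omega-2p-x_4-\dots-x_{3d}$.
By the coset structure, almost always $x_3\in A_3$, and almost always the points $p,x_3,\dots,x_{3d}$ are distinct.
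The section with divisor $2p+x_3+\dots+x_{3d}$ then vanishes at exactly $3d-1$ points of $P\cap W$, and they are independent.

As the tuple ranges over all smooth complex points, these sections include all those that are tangent to $Z_1$ and avoid the singular points of $W$.
They are thus dense in the dual hypersurface of the Veronese image of $Z_1$, which by biduality is not a hyperplane.
So each non-zero functional vanishes for only $O(n^{3d-3})$ of our tuples, and the points off $W$ spoil $o(n^{3d-2})$ of them.
The others give ordinary curves, each at most $(3d-2)!$ times.
Summing over the frames finishes the proof.
\end{proof}

\subsection{Triangular grids}

For diffuse sets we use the local part of the argument of Green and Tao \cite[Sections 3--5]{GT}.
We include a proof, since we need a slightly different formulation.

\begin{definition}\label{def:regular}
Let $Y\subset\RR\PP^2$ be finite and $M\ge2$.
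A line $\ell$ is \emph{$M$-regular} if there are distinct points $u_a,v_a,w_a\in Y$, for $|a|\le M$, with the following properties.
\begin{enumerate}
\item If $a+b+c=0$, then $u_a,v_b,w_c$ lie on a line with no other point of $Y$. For $a=b=c=0$ this line is $\ell$.
\item In the cyclic order of the lines joining $u_0$ to the other points of $Y$, the lines $v_aw_{-a}$, $a=-M,\dots,M$, are consecutive. The same holds with the three families permuted.
\item All these points lie on a cubic that does not contain $\ell$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:grid}
If $Y$ is not collinear, has more than $4M+1$ points, and has $t$ ordinary lines, then all but $O_M(t)$ of the lines spanned by $Y$ are $M$-regular.
\end{lemma}

\begin{proof}
In the dual line arrangement, let $t_j$ count the vertices on exactly $j$ lines and $f_j$ the faces with $j$ sides.
Euler's formula gives Melchior's identity
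\[ t=3+\sum_{j\ge4}(j-3)(t_j+f_j). \]
Call a vertex good if it lies on three lines and all faces at it are triangles.
By the identity, $O(t)$ edges meet vertices that are not good.
Good vertices have degree six, so only $O_M(t)$ vertices are within distance $2M+1$ of a vertex that is not good.

Take any other vertex.
The hexagon of radius $2M$ in the triangular tiling, with vertices $(a,b,c)\in\ZZ^3$ satisfying $a+b+c=0$, maps to the arrangement by a local isomorphism centred at this vertex.
The three families of lattice lines give the duals of points $u_a,v_b,w_c$ with properties (i) and (ii).
Points in different families are distinct, because their duals cross at a vertex of the hexagon.
If $u_a=u_{a'}$ with $a\ne a'$, then the dual of $v_0$ closes up after at most $2M$ vertices, which forces $|Y|\le4M+1$.
So all the points are distinct.

Let $a+b+c=0$, with $|a|,|b|,|c|<M$.
The nine points $u_{a+i},v_{b+i},w_{c+i}$, $|i|\le1$, form the intersection of two triples of lines from (i).
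By Chasles' theorem \cite{EGH}, a cubic through eight of them contains the ninth.
Choose a cubic through $u_2$ and the nine points for $(0,0,0)$.
Using in turn the triples $(1,-1,0)$, $(1,0,-1)$, $(0,1,-1)$, $(-1,1,0)$ and $(-1,0,1)$, we find that it contains $v_{-2},w_{-2},v_2,u_{-2}$ and $w_2$.
If it contains all points with index at most $j$ in absolute value, where $2\le j<M$, then the triple $(j,-1,1-j)$ gives $u_{j+1}$, and the other five new points follow by symmetry.

If this cubic contained $\ell$, the remaining conic would contain the three lines indexed by the permutations of $(1,1,-2)$.
This is impossible, so (iii) holds.
\end{proof}

\subsection{Diffuse sets}

We now assume Case (C).
For a general set $B\subset P$ of $N-2$ points, let $Y_B=\phi_B(P\setminus B)$.
This set has $\Omega(n)$ points by Lemma~\ref{lem:general}, and it is not collinear.
Each line contains $o(n)$ points of $\phi_B(Q)$.
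Recall the Szemer\'edi--Trotter theorem \cite{ST}: for $j\ge2$, there are $O(m^2/j^3+m/j)$ lines with at least $j$ points of an $m$-point set.

\begin{lemma}\label{lem:rich}
Let $R\subset Y_B$ and $K\ge2$.
There are $O(|R|^2/K)+o(n^2)$ pairs of distinct points of $R\cap\phi_B(Q)$ whose line contains at least $K$ points of $R$.
\end{lemma}

\begin{proof}
Let $\mu=o(n)$ bound the number of points of $\phi_B(Q)$ on a line.
Summing $(|R|^2/j^3+|R|/j)\,j\min(j,\mu)$ over $j=K,2K,4K,\ldots\le n$ gives $O(|R|^2/K+n\mu\log(2n/\mu))$.
\end{proof}

Next we show that Cayley--Bacharach coincidences are rare.
Counting pairs of points in a common cell is a familiar device in Elekes--Szab\'o problems.
For $d=3$ the statement is closely related to the work of Bays, Dobrowolski and Zou \cite{BDZ} on collinear triples on cubic surfaces.

\begin{lemma}\label{lem:partners}
Let $E_B$ be the set of ordered pairs of distinct points of $Q\setminus B$ with the same image under $\phi_B$.
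Then $\sum_B|E_B|=o(n^{N-1})$, where $B$ runs over the general $(N-2)$-subsets of $P$.
\end{lemma}

\begin{proof}
Suppose not.
Since $|E_B|\le d^2n$, there is a $\delta>0$ such that, on a subsequence, $|E_B|\ge\delta n$ for at least $\delta n^{N-2}$ sets $B$.
In this proof, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and $\delta$.

Let $r$ be a large constant.
By polynomial partitioning \cite{GK}, there is a polynomial $f$ of degree $O(r)$ whose zero set cuts $\RR^2$ into $O(r^2)$ cells, each with at most $n/r^2$ points of $Q$.
As $Q$ is diffuse, $f$ vanishes at $o(n)$ of its points.

Fix one of the sets $B$.
The pairs $(x,y)$ with $\phi_B(x)=\phi_B(y)$ lie on a two-dimensional variety of bounded degree in $\CC^4$.
The real points of this variety at which $f(x)f(y)\ne0$ form $O(r^2)$ connected components \cite[Theorem A.2]{SoT}.
So all but $o(n)$ elements of $E_B$ lie in $O(r^2)$ products of two cells.
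By the Cauchy--Schwarz inequality, there are $\Omega(n^2/r^2)$ choices of $(x_1,y_1),(x_2,y_2)\in E_B$ with $x_1,x_2$ in a common cell and $y_1,y_2$ in a common cell.
We discard the $O(n)$ choices with $\phi_B(x_1)=\phi_B(x_2)$.

Let $\ell$ be the line through $\phi_B(x_1)$ and $\phi_B(x_2)$, let $R$ be the image of the points of $Q$ in the cell of $x_1$, and let $J\ge2$.
By Lemma~\ref{lem:rich}, summed over the cells, there are $O(n^2/(Jr^2))+o(n^2)$ choices with $|\ell\cap R|\ge J$.
Now consider those with $|\ell\cap R|<J$ and $|\ell\cap Y_B|\ge Jr$.
The Szemer\'edi--Trotter theorem gives $O(n^2/(Jr)^2+n\log n)$ possibilities for $\ell$ and $x_1$, and then there are $O(J)$ for $x_2$.
This is again $O(n^2/(Jr^2))+o(n^2)$.
Fix $J$ large in terms of $d$ and $\delta$, and discard both kinds.

In total, $\Omega(n^N/r^2)$ tuples $(B,x_1,y_1,x_2,y_2)$ remain.
Each lies on a unique curve of degree $d$, and this curve contains $O(Jr)$ points of $P$.

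We count these tuples in a second way.
The four distinct points $x_1,y_1,x_2,y_2$ are independent, since $d\ge3$.
So they can be extended to $N$ independent points by a subset $B'=B\setminus\{b,b'\}$.
There are at most $n^{N-4}(n^2/r^2)^2$ choices for $(B',x_1,y_1,x_2,y_2)$, and each determines the curve.
The set $B'\cup\{x_1,y_1\}$ spans a hyperplane in the span of $B\cup\{x_1\}$, so one of $b,b'$, say $b$, is outside this hyperplane.
There are $O(Jr)$ choices for $b$ on the curve.
The pencil through $B'\cup\{b,x_1,y_1\}$ is then the pencil through $B\cup\{x_1\}$, which leaves at most $d^2$ choices for $b'$ by Lemma~\ref{lem:general}(ii).

Hence $n^N/r^2=O(Jn^N/r^3)$, which is false for large $r$.
\end{proof}

Call $x\in P\setminus B$ \emph{simple} for $B$ if no other point of $P$ has the same image under $\phi_B$.

\begin{corollary}\label{cor:simple}
For almost all $B\in Q^{N-2}$, the set $B$ is general and all but $o(n)$ points of $P$ are simple for $B$.
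\end{corollary}

\begin{proof}
By Lemma~\ref{lem:general}(i), the set $B\cup\{x\}$ is general for almost all $(B,x)\in Q^{N-2}\times P$.
Suppose that it is general, and that $y\in P$ is another point with the same image as $x$.
Then $y$ is a base point of the general pencil through $B\cup\{x\}$.
Let $b,b'$ be the first two entries of $B$.
The set $B^*=(B\setminus\{b,b'\})\cup\{x,y\}$ is general, and $(b,b')\in E_{B^*}$.
By Lemma~\ref{lem:partners}, this happens for only $o(n^{N-1})$ pairs $(B,x)$.
\end{proof}

We can now compare the projections from different centres.

\begin{prop}\label{prop:diffuse}
In Case \textup{(C)} we have $\ord(P)=\Omega(n^N)$.
\end{prop}

\begin{proof}
Suppose that $\ord(P)=o(n^N)$ on a subsequence, and put $M=5d^2$.

\medskip\noindent\emph{Choosing a curve.}
Almost every $B\in Q^{N-2}$ is as in Corollary~\ref{cor:simple} and lies on only $o(n^2)$ ordinary curves.
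An ordinary line of $Y_B$ through the images of two simple points corresponds to an ordinary curve, and only $o(n^2)$ spanned lines pass through the image of a point that is not simple.
So $Y_B$ has $o(n^2)$ ordinary lines.
By Lemma~\ref{lem:grid}, it spans $o(n^2)$ lines that are not $M$-regular.
For fixed $K$, those with fewer than $K$ points contain $o(n^2)$ pairs from $\phi_B(Q)$, and by Lemma~\ref{lem:rich} the others contain $O(n^2/K)+o(n^2)$.
Letting $K$ grow, we see that almost all pairs from $Q$ span an $M$-regular line.

Consequently, almost every $X=(x_1,\dots,x_N)\in Q^N$ has the following properties for all $j\ne k$.
The set $B_{jk}=X\setminus\{x_j,x_k\}$ is general, the points $x_j,x_k$ are simple for it, and their images under $\phi_{jk}=\phi_{B_{jk}}$ span an $M$-regular line $\ell_{jk}$.
Let $\Gamma_{jk}$ be the cubic from Definition~\ref{def:regular}(iii).

Let $F$ be the unique curve through $X$.
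It corresponds to each of the lines $\ell_{jk}$, so it contains a bounded number of points of $P$, including some $x_0\notin X$.
Since $x_j$ and $x_k$ are simple, $\phi_{jk}(x_0)$ is the third point of $Y_{B_{jk}}$ on $\ell_{jk}$.
Thus $X\cup\{x_0\}$ is a circuit, and we may scale the functionals so that
\[ \hat x_0=\hat x_1+\dots+\hat x_N. \]

We may also assume that every $(N-1)$-subset of this circuit is general.
Indeed, by Lemma~\ref{lem:general}(i) there are $o(n^{N-1})$ tuples in $P\times Q^{N-2}$ that are not general.
Such a tuple and one more point of the circuit determine $F$, and hence determine $X$ up to a bounded number of choices.
Fix an $X$ with all these properties.

\medskip\noindent\emph{Comparing the projections.}
Let $\Pi_j$ be the real pencil of curves through $X\setminus\{x_j\}$.
Its members that contain a point of $P$ other than a base point form a cyclically ordered finite set, which includes $F$.
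Take the $2M+1$ consecutive members centred at $F$, and let $T_j$ be the set of points of $P$ on them that are not base points.

For every $k\ne j$, the map $\phi_{jk}$ identifies $\Pi_j$ with the pencil of lines through $\phi_{jk}(x_k)$.
By Definition~\ref{def:regular}, it therefore maps $T_j$ into $\Gamma_{jk}$.
The point is that $T_j$ does not depend on $k$.

In the grid around $\ell_{12}$, consider the family of $2M+1$ points that includes $\phi_{12}(x_0)$.
Again by Definition~\ref{def:regular}, their preimages in $P$ belong to both $T_1$ and $T_2$.
Each $\phi_{jk}$ has finite fibres, so the equation of $\Gamma_{jk}$ pulls back to a non-zero form $G_{jk}$ of degree $3d$.
The forms $G_{jk}$ with $j\in\{1,2\}$ and $k\ne j$ have at least $2M+1>9d^2$ common zeros.
By B\'ezout's theorem they all vanish on some irreducible complex curve $Z$.
This curve is not a component of $F$, since otherwise $\phi_{12}$ would map it into the finite set $\Gamma_{12}\cap\ell_{12}$.

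\medskip\noindent\emph{Intersecting $Z$ with $F$.}
Let $y\in Z\cap F$, and write $\hat y=\tau_1\hat x_1+\dots+\tau_N\hat x_N$.
For $j\in\{1,2\}$ and $k\ne j$, either $y\in B_{jk}$, or $\phi_{jk}(y)$ lies in $\Gamma_{jk}\cap\ell_{jk}$, which consists of the images of $x_j$, $x_k$ and $x_0$.
In either case,
\[ \tau_j\tau_k(\tau_j-\tau_k)=0. \]
If $\tau_1=\tau_2=0$, then $y$ is in the span of $B_{12}$, so $y\in B_{12}$ by Lemma~\ref{lem:general}(ii).
Otherwise we may scale so that every $\tau_k$ is $0$ or $1$.
If at least two of them are $0$, then $y\in X$ for the same reason.
If at most one is $0$, then $y$ is in the span of $x_0$ and one other $x_k$.
As any three distinct points are independent, $y$ equals one of these two.
Hence
\[ Z\cap F\subset\{x_0,\dots,x_N\}. \]

Each $x_i$ is one of $x_0,x_j,x_k$ for some $j\in\{1,2\}$ and $k\ne j$.
The cubic $\Gamma_{jk}$ meets $\ell_{jk}$ in three distinct points, so it is smooth and transversal to $\ell_{jk}$ at each of them.
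By Lemma~\ref{lem:general}(iii), the curve $G_{jk}$ is smooth and transversal to $F$ at $x_i$.
So every intersection of $Z$ and $F$ has multiplicity one.
If $e=\deg Z$, it follows that $Z$ passes through exactly $de$ of the $N+1$ points $x_i$.

This is impossible for $d\ge3$.
If $e>d$, then $de\ge d(d+1)>N+1$.
If $e=d$, then $Z$ contains $d^2\ge N$ points of the circuit, so $Z=F$.
If $e<d$, then $de\ge\binom{e+2}{2}$.
So $Z$ contains $\binom{e+2}{2}\le N-1$ points of the circuit, contradicting their generality.
\end{proof}

\subsection{Proofs of the structure theorems}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
If the theorem fails for some $\eps$, there is a sequence with $\ord(P)=o(n^N)$ in which every curve of degree $d$ misses at least $\eps n$ points.
Apply Lemma~\ref{lem:cases}.
Case (A) is excluded by the second condition, and Cases (B) and (C) by Propositions~\ref{prop:curves} and~\ref{prop:diffuse}.
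\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take any sequence of sets, and apply Lemma~\ref{lem:cases}.
In Cases (B) and (C) we have $\ord(P)=\Omega(n^N)$ and $\spn(P)\le n^N$.
In Case (A) we have $\spn(P)=O(\beta n^{h_e-1})$ by Lemma~\ref{lem:frame}.
So by Propositions~\ref{prop:curves} and~\ref{prop:cubic}, there is a subsequence on which either $\ord(P)=\Omega(\spn(P))$, or $P$ differs in $o(n)$ points from a cubic coset and $\ord(P)=\Omega(\spn(P)/n)$.
Applied to a sequence of counterexamples, this proves the first and last statements of the theorem.

A sequence of sets within $o(n)$ points of cubic cosets is of type (A) with $e=3$.
The converse statement therefore follows from parts (i) and (iii) of Proposition~\ref{prop:cubic}.
\end{proof}

\section{Extremal configurations}\label{sec:extremal}

\subsection{Ordinary curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
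The upper bounds come from Construction~\ref{constr:curve} for $e\le d$ with $e\ne3$, from Construction~\ref{constr:group} for $e=3$, and from $\ord(P)\le\binom nN$ for $e=d+1$.

For the lower bounds, take a sequence of counterexamples and apply Lemma~\ref{lem:cases}.
In Case (A), let $e_0$ be the degree of $W$, and in Cases (B) and (C) put $e_0=d+1$.
The hypothesis on curves of degree less than $e$ gives $e_0\ge e$.
By Propositions~\ref{prop:curves}, \ref{prop:cubic} and~\ref{prop:diffuse}, on a subsequence we have $\ord(P)=\Omega(n^{m(e_0)})$.
Since $m$ is strictly increasing, this proves (i), and shows that in (ii) we may assume $e_0=e$.

In that case $W$ is irreducible.
Otherwise it would be a union of two curves of degree less than $e$, and would contain at most $2n/3$ points of $P$.
Propositions~\ref{prop:curves} and~\ref{prop:cubic} now give
\[ \ord(P)\ge(1-o(1))\,\beta\,\frac{n^{m(e)}}{m(e)!}, \]
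and $\beta\ge1$.

Finally, let $e=2$.
If $P$ has more than $k_2=d(d-1)/2$ points off the conic $W$, then any point of $P\setminus W$ outside a frame can be exchanged into it.
So $\beta\ge2$, and $P$ is not extremal.
Otherwise $P$ is as in Construction~\ref{constr:curve}, and has exactly $\binom{n-k_2}{2d}$ ordinary curves.
\end{proof}

\subsection{Huicochea's question}

\begin{proof}[Proof of Corollary~\ref{cor:hui}]
A curve of degree less than $d$ lies in infinitely many curves of degree $d$, so it contains fewer than $s$ points of $P$.
If $d\ge4$, Theorem~\ref{thm:main}(i) with $e=d$ gives $\Omega(n^{N-1})$ ordinary curves.

Let $d=3$, so that $N=9$, and take a sequence of counterexamples.
By Lemma~\ref{lem:cases} and Propositions~\ref{prop:curves} and~\ref{prop:diffuse}, we may assume Case (A), necessarily with $e=3$.
If $s\ge10$, then $2s-N>10$, and Proposition~\ref{prop:cubic}(i) gives $\Omega(n^8)$ spanned cubics with at most ten points.
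If $s=9$, then $P$ is not within $o(n)$ points of a cubic coset on $W$.
Otherwise \eqref{eq:group} would have a solution in nine distinct points of $P$, and these would lie on $W$ and on a second cubic.
So Proposition~\ref{prop:cubic}(ii) gives $\Omega(n^8)$ ordinary cubics.
In both cases we have a contradiction.
\end{proof}

\end{document}
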